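\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}

\begin{document}
\title{$\inf(M\setminus L)=3$ on every once-punctured torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each once-punctured hyperbolic torus has a Lagrange spectrum $L$ and a Markov
spectrum $M$, and the modular torus gives the classical ones. It is known that
$L$ and $M$ always agree below $3$. We prove that on every torus they differ in
every interval $(3,3+\varepsilon)$. More precisely, as $\varepsilon\to0$, the
parts of $L$ and $M$ in this interval have Hausdorff dimension asymptotic to
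$2\log|\log\varepsilon|/|\log\varepsilon|$, and the part of $M\setminus L$ has
asymptotically half of this dimension.

The classical examples in $M\setminus L$ depend on an orientation-reversing
symmetry that a general torus lacks. We replace it with a reflection of a pair
of pants inside the torus. The proof uses no arithmetic. In particular, it gives
the theorem of Erazo, Lima, Matheus, Moreira and Vieira that
$\inf(M\setminus L)=3$ without linear forms in logarithms.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=\Gamma\backslash\HH$ be a complete hyperbolic torus of finite area with
one puncture, normalized so that translation by $6$ generates the stabilizer of
$\infty$ in $\Gamma$. For $P\in X$, let $F(P)$ be twice the largest imaginary
part of a lift of $P$. The \emph{Markov value} of a geodesic $\theta$ of $X$ is
$m(\theta):=\sup_tF(\theta(t))$, that is, the supremum of the Euclidean
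diameters of the lifts of $\theta$. The Markov and Lagrange spectra of $X$ are
\[
M:=\{m(\theta)<\infty\}\qquad\text{and}\qquad
L:=\Big\{\limsup_{t\to+\infty}F(\theta(t))<\infty\Big\}.
\]
They are closed sets with $L\subset M$. They describe the minima of indefinite
binary quadratic forms with respect to $\Gamma$, and the approximation of real
numbers by the cusps of $\Gamma$. The commutator subgroup of
$\mathrm{PSL}_2(\ZZ)$ gives the \emph{modular torus}, whose spectra are the
classical ones \cite{Co,CF}.

Markov's theorem holds throughout this two-parameter family. By the work of
A.~L.~Schmidt \cite{Sch} and Haas \cite{Ha},
\begin{equation}\label{eq:below3}
L\cap(0,3)=M\cap(0,3)=\{3\tanh(\ell/2)\},
\end{equation}
where $\ell$ runs over the lengths of the simple closed geodesics. We show that
the agreement of the two spectra always ends exactly at $3$.

\begin{theorem}\label{t:inf}
For every once-punctured hyperbolic torus, $\inf(M\setminus L)=3$.
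\end{theorem}

\subsection{The classical spectra and other arithmetic examples}
For the modular torus, Freiman \cite{Fr} found the first points of
$M\setminus L$, and Matheus and Moreira \cite{MM} studied the fractal geometry
of this set. Theorem \ref{t:inf} for that torus is due to Erazo, Lima, Matheus,
Moreira and Vieira \cite{ELMMV}. Their proof applies the Baker--W\"ustholz
theorem in $\QQ(\sqrt5)$. Like the other classical constructions (see
\cite{EJM}), it starts from a continued fraction of odd period, that is, from an
automorph of determinant $-1$. Neither ingredient is available on a general
torus.

Theorem \ref{t:inf} also covers other arithmetic spectra. Consider the Hecke
group $H_4\cong\ZZ/2*\ZZ/4$, with cusp width $\sqrt2$, whose spectra are studied
in \cite{KS}. Embed both factors in $\ZZ/4$. The kernel of the resulting
homomorphism is torsion-free of index $4$ and has a single cusp, of width
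$4\sqrt2$. It therefore uniformizes a once-punctured torus which has the same
spectra as $H_4$, up to the factor $4\sqrt2/6$.

\begin{corollary}
For the Hecke group $H_4$ one has $\inf(M\setminus L)=2\sqrt2$.
\end{corollary}

\subsection{Hausdorff dimensions near $3$}
Theorem \ref{t:inf} follows from our main result.

\begin{theorem}\label{t:dim}
For every once-punctured hyperbolic torus, as $\varepsilon\to0$,
\begin{gather*}
\dim_H(L\cap(3,3+\varepsilon))\sim\dim_H(M\cap(3,3+\varepsilon))
\sim 2\,\frac{\log|\log\varepsilon|}{|\log\varepsilon|},\\
\dim_H((M\setminus L)\cap(3,3+\varepsilon))
\sim\frac{\log|\log\varepsilon|}{|\log\varepsilon|}.
\end{gather*}
\end{theorem}

The leading terms do not depend on the hyperbolic structure.

\begin{remark}
For the modular torus, the first line was proved by Erazo, Guti\'errez-Romo,
Moreira and Roma\~na \cite{EGRS}, and the lower bound in the second line was
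proved in \cite{ELMMV}. Both papers have finer error terms than ours. The
corresponding upper bound is announced in \cite{ELMMV} as work of Moreira and
Villamil. It is asked in \cite{ELMMV} whether the ratio of the dimensions of
$M\setminus L$ and $M$ is \emph{exactly} $1/2$ for all small $\varepsilon$. We
do not settle that question. Theorem \ref{t:dim} proves its limiting form, for
all tori.
\end{remark}

\subsection{Outline of the proof of Theorem \ref{t:dim}}
A simple closed geodesic $\gamma$ gives a continued fraction algorithm on $X$.
Each digit records how long a geodesic spirals around $\gamma$, and its sign
records whether the geodesic then crosses $\gamma$ or turns back. Geodesics that
always turn back stay in the pair of pants $X\setminus\gamma$. The two boundary
curves of this pair of pants have equal length, so a reflection exchanges them.
The reflection rarely extends to $X$, but it makes periodic words of odd length
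behave as they do in the classical theory.

We then follow Freiman's scheme of local uniqueness and self-replication, as
explained in \cite{MM}. From \cite{ELMMV} we take the idea of choosing the period
at random, so that its Markov value avoids competitors of a different
combinatorial type. Our periods have only nine digits, and the competitors are
excluded in three ways.
\begin{itemize}
\item Those that do not wind around a curve of bounded length have too few
Markov values. This is a geometric counterpart of the counting in
\cite{EGRS,ELMMV}.
\item Those that wind around a curve whose length is incommensurable with that
of $\gamma$ are excluded by equidistribution.
\item In the commensurable case, the quadratic terms of the Markov value
determine the length of the curve. The digits can then be read off one pair at a
time.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{s:prelim} sets up the coding and counts low geodesics. Section
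\ref{s:proj} recovers digits from Markov values. Section \ref{s:unique}
constructs Cantor sets in $M\setminus L$, and Section \ref{s:dim} completes the
dimension estimates.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and standard facts}
The torus $X$ is fixed. Positive constants $c,C$ and implied constants may depend
on $X$. In this section they do not depend on any simple closed geodesic. We
write $A\asymp B$ if $A=O(B)$ and $B=O(A)$.

The set $L$ is the closure of the set of Markov values of closed geodesics
\cite{Ma,PP}. By compactness, each element of $M$ has the form
$m(\theta)=F(\theta(0))$. There are $O(t^2)$ simple closed geodesics of length at
most $t$.

Cut $X$ along two disjoint simple geodesics running from the cusp to the cusp.
We obtain an ideal quadrilateral, whose lifts we call tiles. A geodesic then has
a cutting sequence, which is a reduced word in $a^{\pm1},b^{\pm1}$. The simple
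closed geodesics are those with the cutting sequence of a rational line in the
square grid \cite{Se}.

All geodesics $\theta$ considered below have $m(\theta)\le4$, so they stay in a
fixed compact set. Hence they cross the sides of the tiles at angles bounded
below, and the length of a long segment is comparable to that of its word. Lifted
segments within bounded distance of a given one have only boundedly many words.
Two lifts that visit the same tiles during $[-t,t]$ are $O(e^{-t})$-close near
time $0$.

\subsection{The continued fraction of a simple closed geodesic}
Let $\gamma$ be a simple closed geodesic of length $\ell$. Let $\delta$ be the
simple cusp-to-cusp geodesic disjoint from it. Put
\[
\mu=e^{-\ell},\qquad \rho=e^{\ell/2},\qquad T=\rho+\rho^{-1},\qquad
\kappa=3\tanh(\ell/2).
\]
The numbers $\ell$, $\kappa$ and $1-\mu$ are bounded below in terms of $X$.

The elliptic involution of $X$ reverses $\gamma$ and $\delta$, and it exchanges
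the two ends of the annulus $X\setminus\delta$. Its lifts generate a group
$\widehat\Gamma$ that contains $\Gamma$ with index two and contains the
translation by $3$. Thus $F$ is $\widehat\Gamma$-invariant.

Choose an affine coordinate $\zeta$ on $\HH$ in which the imaginary axis is a
lift of $\delta$, reversed by $S(\zeta)=-1/\zeta\in\widehat\Gamma$. Let $\Omega$
be the lift of $X\setminus\delta$ adjacent to this axis on the right. The map $S$
followed by the primitive translation shifts the sides of $\Omega$ by one, so it
represents $\gamma$. Hence that translation is $\zeta\mapsto\zeta+T$, and
$\gamma$ is represented by $U(\zeta)=T-1/\zeta$. Diameters measured in $\zeta$
must be multiplied by $3/T$.

In the coordinate $\xi=(\zeta-\rho^{-1})/(\rho-\zeta)$ we have $U(\xi)=\xi/\mu$
and $S(\xi)=-1/f(\xi)$, where
\[
f(\xi)=\frac{2\mu+(1+\mu)\xi}{\mu(1+\mu+2\xi)},\qquad
f(0)=\frac2{1+\mu},\qquad f'(0)=\frac{(1-\mu)^2}{\mu(1+\mu)^2}.
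\]
The sides of $\Omega$ lie over the intervals $z\cdot(1,1/\mu)$ with
\[
z\in\mathcal Z_\omega:=-\mu^{\ZZ}\cup\omega\mu^{\ZZ},
\]
where $\omega>0$ measures the twist along $\gamma$. The chosen lift of $\delta$
is the side $z=-\mu$. The function $f$ maps the complement of $[-1,-\mu]$ onto
$(1,1/\mu)$.

The reflection $R$ with boundary values $\zeta\mapsto1/\zeta$, or
$\xi\mapsto\mu/\xi$, commutes with $S$ and inverts $U$. It conjugates
$\widehat\Gamma$ to a group of the same form with $\omega^{-1}$ in place of
$\omega$. This is the reflection mentioned in the introduction.

Now number the crossings of an oriented geodesic $\theta$ with $\delta$. At the
$i$-th crossing, normalize a lift so that it enters $\Omega$ through the side
$-\mu$. Write its forward endpoint as $\xi=x_i$ and its backward endpoint as
$S(y_i)$. Let $z_i$ be the side through which it leaves $\Omega$. To normalize
the next crossing, apply $\xi\mapsto S(-z_i/\xi)$. If $z_i>0$, then
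$\xi\mapsto-z_i/\xi$ is a half-turn in $\widehat\Gamma$. If $z_i<0$, it is $R$
composed with a power of $U$. We obtain
\begin{equation}\label{eq:rec}
x_i=z_if(x_{i+1}),\qquad y_{i+1}=z_if(y_i).
\end{equation}
The digit $z_i$ lies in $\mathcal Z_\omega$ or in $\mathcal Z_{1/\omega}$, and
the two sets are exchanged after each negative digit.

We call $(z_i)$ a \emph{code} of $\theta$ relative to $\gamma$. The piece of
$\theta$ between crossings $i$ and $i+1$ is its $i$-th \emph{block}. An infinite
block, asymptotic to $\gamma$, has the terminal digit $0$ or $\infty$. Applying
$R$ at the outset gives a second code, $(\mu^2/z_i)$. Reversing time gives the
code $(z_{-1-i})$ and exchanges $x$ with $y$. Every sequence with entries in
$\{-\mu^s:s\ge2\}$ is a code, and the periodic ones come from closed geodesics.

Let $u,v>0$ be the $\zeta$-coordinates of $x_i,y_i$. The diameters of $\theta$
seen from the two ends of the crossed lift of $\delta$ are
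$\lambda_i=\frac3T(u+1/v)$ and $\lambda_i^*=\frac3T(v+1/u)$. With
$\psi(x)=x/(1+x)$, these become
\begin{equation}\label{eq:lambda}
\lambda_i=3+\kappa\big(\psi(x_i)-\psi(y_i/\mu)\big),\qquad
\lambda_i^*=3+\kappa\big(\psi(y_i)-\psi(x_i/\mu)\big).
\end{equation}
Any lift of diameter greater than $3$ crosses a vertical lift of $\delta$.
Therefore
\begin{equation}\label{eq:perron}
\max\{3,m(\theta)\}=\sup_i\max\{3,\lambda_i,\lambda_i^*\}.
\end{equation}

\begin{lemma}\label{l:twist}
If $\ell$ is large enough, then $\mu<1/4$, and neither $\omega\mu^\ZZ$ nor
$\omega^{-1}\mu^\ZZ$ meets $[1-2\mu,1]$.
\end{lemma}

\begin{proof}
For $t\in\omega\mu^\ZZ$, the map $\xi\mapsto\mu tf(\xi)$ is a product of two
half-turns of $\widehat\Gamma$, so it belongs to $\Gamma$. Its trace is
$\coth(\ell/2)(t^{1/2}+t^{-1/2})>2$. If $t$ or $t^{-1}$ lies in $[1-2\mu,1]$,
this trace is $2+O(\mu)$. For small $\mu$ this gives a closed geodesic shorter
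than the systole of $X$.
\end{proof}

\subsection{Low geodesics}
Let $r$ be large. We call $\theta$ \emph{$r$-low} if $m(\theta)\le3+e^{-r}$.

\begin{lemma}\label{l:low}
Let $\theta$ be $r$-low with code $(z_i)$, and put $h_i=\min\{r,-\log|z_i|\}$.
\begin{enumerate}
\item[(a)] The $i$-th block has length $|\log|z_i||+O(\ell)$.
\item[(b)] If $z_i<0$, then one of the endpoints $x_i$, $S(y_i)$ is at least
$ce^r$ times the other in absolute value.
\item[(c)] If $\max\{h_{i-1},h_i\}\ge C\ell$, then $|h_i-h_{i-1}|\le C\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $F\le4$ along $\theta$, the $i$-th crossing occurs where
$3/(2T)\le\operatorname{Im}\zeta\le2T/3$. It is therefore within $O(\ell)$ of the
point of height $1$ on the imaginary $\xi$-axis. In the same way, the next
crossing is within $O(\ell)$ of the point of height $|z_i|$.

(b) Put $T'=T(1+e^{-r}/3)$. Multiplying the inequalities $1/v\le T'-u$ and
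$v\le T'-1/u$ gives $u+1/u\le T'$. In terms of $x_i$ this says
\[
\frac{-\kappa(1-\mu)x_i}{(1+x_i)(\mu+x_i)}\le e^{-r}.
\]
Hence
\begin{equation}\label{eq:neg}
-\mu<x_i<0\quad\Longrightarrow\quad|x_i|\le C\mu e^{-r}.
\end{equation}
By applying $R$, we see that $x_i<-1$ implies $|x_i|\ge ce^r$. Since
$S(y_i)\in(-1,-\mu)$, this proves (b).

(c) After reversing time we may assume $h_{i-1}\ge h_i$. We have
$|y_i|\le\mu^{-1}e^{-h_{i-1}}$, so \eqref{eq:lambda} gives
$\psi(x_i)\le C\mu^{-2}e^{-h_{i-1}}<1/2$. Thus $x_i\in(-\mu,1)$. Together with
\eqref{eq:neg}, this yields $|z_i|\le|x_i|\le C\mu^{-2}e^{-h_{i-1}}$.
\end{proof}

A word in two letters is \emph{balanced} if, in any two of its factors of equal
length, the numbers of occurrences of a given letter differ by at most one. We
use three facts from \cite[Chapter 2]{Lo}. An unbalanced word in $a,b$ contains
$aua$ and $bub$ for some word $u$. A finite balanced word is a factor of a
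Sturmian word. There are $O(N^3)$ balanced words of length $N$.

\begin{lemma}\label{l:bal}
There is $c_0>0$ such that every factor of length at most $2c_0r$ of the cutting
sequence of an $r$-low geodesic uses at most one of $a^{\pm1}$, uses at most one
of $b^{\pm1}$, and is balanced.
\end{lemma}

\begin{proof}
Two successive crossings of one cutting arc in opposite directions bound a block
with negative digit, relative to the simple closed geodesic disjoint from that
arc. By Lemma \ref{l:low}, this block has length at least $r-C$. This proves the
first two assertions, and we may assume that the letters are $a,b$.

Geodesic passages with words $aua$ and $bub$ must cross, because their ends are
linked on the boundary of the strip of tiles determined by $u$. So a simple
segment with letters $a,b$ has a balanced word.

Take $c_0$ so small that our factor is read well inside a segment of length
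$r/10$. If this segment is not simple, it contains an embedded loop. The loop
cannot surround the puncture, since that would force $m(\theta)\ge6$. It is
therefore homotopic to a simple closed geodesic $\gamma$, and some lift satisfies
$\tilde\theta(t_2)=U^{\pm1}\tilde\theta(t_1)$.

Suppose $\theta\ne\gamma$. These two points lie on the same side of the axis of
$U$ and at the same distance from it. By convexity, $\tilde\theta$ does not cross
the axis, and it is closest to the axis between $t_1$ and $t_2$. Since
$\tilde\theta$ crosses its image under $U$, the ratio of its endpoints exceeds
$1/\mu$. Hence it traverses $\Omega$ in a block with negative digit. By Lemma
\ref{l:low}(b), its distance from the axis is $O(e^{-r/2})$. The whole segment is
then within $e^{-r/3}$ of $\gamma$. So our factor occurs in the cutting sequence
of $\gamma$, which is balanced.
\end{proof}

\subsection{Few low geodesics fail to wind}

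\begin{lemma}\label{l:ext}
Fix $0<\eta<1/20$ and let $N$ be large. Let $u$ be a balanced word of length $N$
with no factor of length at least $N/5$ and period at most $\eta N$. Then there
are $O_\eta(1)$ words $v$ of length $N$ such that $uv$ is balanced.
\end{lemma}

\begin{proof}
Write the partial sums of $u$ as $\lfloor j\alpha+\beta\rfloor$, $0\le j\le N$,
with $\alpha$ irrational and $0\le\beta<1$. Let $p/q$ and $p'/q'$ be consecutive
convergents of $\alpha$ with $q\le\eta N<q'$. The equality
$\lfloor(j+q)\alpha+\beta\rfloor=\lfloor j\alpha+\beta\rfloor+p$ fails only when
$j\alpha+\beta$ lies in a half-open arc of length $|q\alpha-p|$ modulo $1$. Two
such $j$ differ by at least $q'$. So the hypothesis on $u$ forces $q'\le N/4$.

Any $q'$ consecutive points $j\alpha+\beta$ are $1/(2q')$-separated modulo $1$,
and they meet every arc of length $3/q'$. Let $(\alpha',\beta')$ describe $uv$,
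and put $\Delta(j)=j(\alpha'-\alpha)+\beta'-\beta$. The two sequences of integer
parts agree on $[0,N]$. Hence $|\Delta|\le3/q'$ at some point of $[0,N/4]$ and at
some point of $[3N/4,N]$. It follows that $|\Delta|\le30/q'$ on $[0,2N]$.

The integer parts can therefore differ only when $j\alpha+\beta$ is within
$30/q'$ of an integer, and then by at most $1$. There are $O(1/\eta)$ such
$j\le2N$.
\end{proof}

\begin{proposition}\label{p:wind}
For each integer $K\ge1$ there is $C_K$ with the following property. Fix
$\eta>0$, and let $r$ be large. There is a set $\mathcal W$ of at most $r^5$
words such that every segment of length $Kr$ of an $r$-low geodesic satisfies one
of the following.
\begin{enumerate}
\item[(i)] Its word belongs to $\mathcal W$.
\item[(ii)] There are a simple closed geodesic $\gamma$ of length
$\ell\le\eta r$ and a code relative to $\gamma$ such that
$|z_i|\le e^{-r+C_K\ell}$ for all blocks meeting the segment.
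\end{enumerate}
\end{proposition}

In case (ii) we say that the segment \emph{winds around} $\gamma$.

\begin{proof}
We may assume that $\eta$ is small in terms of $K$. Put $N=\lfloor c_0r\rfloor$.
Choose $\eta_1$ so small that a period of at most $\eta_1N$ letters has
hyperbolic length at most $\eta r$.

Suppose first that the word has no factor of length at least $N/5$ and period at
most $\eta_1N$. Cut it into $O(K)$ pieces of length $N$. By Lemmas \ref{l:bal}
and \ref{l:ext}, there are $O(N^3)$ choices for the first piece and
$O_{\eta_1}(1)$ for each later one. Allowing $O_K(r)$ values for the number of
letters, we get $O_{K,\eta}(r^4)$ words.

Suppose now that there is such a factor. Its period is cyclically balanced, so it
comes from a simple closed geodesic $\gamma$ with $\ell\le\eta r$. The segments
of the curves $\gamma$ themselves give $O_K(r^4)$ words. In all other cases, a
lift follows the axis of $\gamma$ for a time at least $cr$. Hence, in one of the
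two codes, some block meeting the segment has $h_i\ge c_1r$, where $c_1$ depends
only on $X$.

By Lemma \ref{l:low}(c), the $\lceil3K/c_1\rceil+3$ blocks on either side of this
one have $h\ge c_1r/2$, and consecutive values of $h$ differ by $O(\ell)$. By
Lemma \ref{l:low}(a), these blocks cover the segment with room to spare. If
$h=r$ for one of them, then (ii) holds.

If not, there are $O(r^2)$ choices for $\gamma$, $O(r)$ for the first digit, and
$O(1)$ for each later digit. These digits and the starting time, known to within
$1$, determine the segment up to bounded distance. Since there are $O_K(r)$
starting times, we get $O_K(r^4)$ more words.
\end{proof}

\section{Projections of Cantor sets}\label{s:proj}

Fix a simple closed geodesic $\gamma$ so long that Lemma \ref{l:twist} applies to
every simple closed geodesic of the same length $\ell$. Let $n\to\infty$. In this
section and the next, constants may depend on $\gamma$.

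\subsection{The periodic words}
For a code $z_i=-\mu^{s_i}$ with all $s_i\ge n$, formulas \eqref{eq:rec} and
\eqref{eq:lambda} give
\begin{equation}\label{eq:first}
\begin{split}
\lambda_i-3&=\kappa f(0)\,(\mu^{s_{i-1}-1}-\mu^{s_i})+O(\mu^{2n}),\\
\lambda_i^*-3&=\kappa f(0)\,(\mu^{s_i-1}-\mu^{s_{i-1}})+O(\mu^{2n}).
\end{split}
\end{equation}
We also need to compare two codes $(z_i)$ and $(z'_i)$ with the same $\mu$.
Suppose they agree for $0\le i<j$, where $j$ is bounded, and that their digits
are $O(\mu^n)$ for $0\le i\le j+1$. By \eqref{eq:rec} and the mean value theorem,
\begin{equation}\label{eq:diff}
x_0'-x_0=f(0)f'(0)^jz_0\cdots z_{j-1}
\big(z_j'-z_j+O(\mu^n(|z_j|+|z_j'|))\big).
\end{equation}
The same formula holds for $y_0$, with $z_{-1-i}$ in place of $z_i$.

Call $w=(s_0,\dots,s_8)$ \emph{admissible} if $s_8=n$ and the integers
$e_i=s_i-n$, $0\le i\le7$, satisfy
\begin{gather}
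1\le e_i\le n/1000,\qquad e_7<e_0,\notag\\
|c_0e_0+\dots+c_7e_7|\ge\sqrt n
\quad\text{for all nonzero }(c_i)\in\{0,\pm1,\pm2\}^8.\label{eq:generic}
\end{gather}
There are $\asymp n^8$ admissible words. Extend $s_i$ with period $9$, and let
$\overline w$ be the closed geodesic with code $z_i=-\mu^{s_i}$. By
\eqref{eq:perron} and \eqref{eq:first},
\begin{equation}\label{eq:mw}
m(\overline w)=\lambda_0(\overline w)=3+(1+o(1))\kappa f(0)\mu^{n-1}.
\end{equation}

The next proposition says that the projection $(x_0,y_0)\mapsto\lambda_0$ is
nearly injective at $\overline w$, even when the curve used for the coding may
change.

\begin{proposition}\label{p:decode}
Fix $C>0$ and a simple closed geodesic $\gamma'$ of length $\ell'\in\QQ\ell$. Let
$n$ be large, let $w$ be admissible, and let $3\le j\le17$. Suppose that a closed
geodesic $\theta'$ has a code $(z'_i)$ relative to $\gamma'$ such that
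\[
|z_i'|\le C\mu^n\quad(|i|\le20),\qquad
|\lambda_0(\theta')-m(\overline w)|\le\mu^{(j+1/4)n}.
\]
Then $\ell'=\ell$, and $z_i'=z_i$ for $-j\le i<j$.
\end{proposition}

We argue along a hypothetical sequence of counterexamples with $n\to\infty$,
using the following \emph{cancellation principle}. Consider a sum of boundedly
many terms from $\Phi\mu^\ZZ$, where $\Phi$ is a fixed finite set of nonzero real
numbers. Along a subsequence, the ratio of any two terms is constant, or tends to
$0$, or tends to infinity in absolute value. Group the terms with constant ratios
into classes. If the total sum is $o(t)$ for one of the terms $t$, then the class
of $t$ and every larger class sum to exactly zero. Indeed, the largest class with
a nonzero sum would otherwise dominate the total.

\subsection{First step}
Put $A=\kappa f(0)z_0$ and $B=\kappa f(0)z_{-1}/\mu$. Expanding \eqref{eq:rec}
and \eqref{eq:lambda} to second order gives
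\begin{equation}\label{eq:second}
\lambda_0-3=A-B+f'(0)Az_1-f'(0)Bz_{-2}
-\frac{A^2}{\kappa}+\frac{B^2}{\kappa}+O(\mu^{3n}).
\end{equation}
The same expansion holds for $\theta'$, with quantities $A',B',\kappa'$ formed
from $\gamma'$. Since $\ell'/\ell$ is rational, all twelve terms lie in a fixed
set $\Phi\mu^\ZZ$. The two expansions differ by $O(\mu^{3n})$.

The six terms in \eqref{eq:second} are comparable to the powers of $\mu$ with
exponents
\[
n+e_0,\quad n,\quad 2n+e_0+e_1,\quad 2n+e_7,\quad 2n+2e_0,\quad 2n.
\]
They are much larger than $\mu^{3n}$, and by \eqref{eq:generic} they lie in six
different classes. Each class must therefore contain exactly one of the six terms
of $\theta'$, and that term equals the term of $\overline w$ in the class.

The last four terms of $\theta'$ are $O(\mu^{2n})$, so $\{A',-B'\}=\{A,-B\}$. If
$A'=-B$, then $-A'^2/\kappa'$ lies in the class of $B^2/\kappa$ and must equal
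it. This is impossible because the signs differ. Hence $A'=A$ and $B'=B$. Then
$B'^2/\kappa'=B^2/\kappa$, so $\kappa'=\kappa$ and $\ell'=\ell$. It follows that
$z_0'=z_0$ and $z'_{-1}=z_{-1}$.

\subsection{Inductive step}
Suppose that $z_i'=z_i$ for $-k\le i<k$, where $1\le k<j$. Put
\[
u=|z_0\cdots z_k|,\quad v=\frac{|z_{-1}\cdots z_{-k-1}|}{\mu},\quad
u'=u\,\frac{z_k'}{z_k},\quad v'=v\,\frac{z'_{-k-1}}{z_{-k-1}}.
\]
Both $u$ and $v$ are at least $\mu^{(k+1+1/50)n}$. By \eqref{eq:diff},
\begin{equation}\label{eq:four}
u'-v'-u+v=O(\mu^{(k+5/4)n})=o(\min\{u,v\}).
\end{equation}
We have passed $k$ negative digits on each side of the crossing $0$. Hence $z_k'$
and $z'_{-k-1}$ lie in the \emph{same} set $\mathcal Z_\omega$, where $\omega$ is
the twist parameter of $\gamma'$ or its inverse. So
$u',v'\in\mu^\ZZ\cup-\omega\mu^\ZZ$.

\medskip\noindent\textbf{Case 1: $k\ne8$.}
The lists $0,\dots,k$ and $-1,\dots,-k-1$ are different as multisets modulo $9$.
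They have the same size, so some residue other than $8$ has different
multiplicities in them. By \eqref{eq:generic}, $u$ and $v$ lie in different
classes. Thus \eqref{eq:four} gives $\{u',-v'\}=\{u,-v\}$. The equality $u'=-v$
would imply $\omega\in\mu^\ZZ$, contrary to Lemma \ref{l:twist}. Hence $u'=u$ and
$v'=v$.

\medskip\noindent\textbf{Case 2: $k=8$.}
Now $u=\mu v$. The class of $v$ sums to zero, so
\[
P-Q=1-\mu\qquad\text{for some }P\in\{v'/v,0\},\ Q\in\{u'/v,0\}.
\]
If $P,Q\le0$, then $|P|\le\mu|Q|$, so $|Q|\in[1-\mu,1]$. If $P>0>Q$, then
$P\le\mu$, so $|Q|\in[1-2\mu,1]$. Lemma \ref{l:twist} excludes both cases.
Therefore $P,Q\ge0$ and $Q\le\mu P$, which forces $P=1$ and $Q=\mu$. Again $u'=u$
and $v'=v$.

\medskip
This proves Proposition \ref{p:decode}.\qed

\subsection{Incommensurable curves}

\begin{lemma}\label{l:incomm}
Fix $C>0$ and a simple closed geodesic $\gamma'$ of length
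$\ell'\notin\QQ\ell$. Only $o(n^8)$ admissible words $w$ satisfy
$|\lambda_0(\theta')-m(\overline w)|\le\mu^{2n}$ for some closed geodesic
$\theta'$ with a code relative to $\gamma'$ such that $|z_i'|\le C\mu^n$ for
$|i|\le20$.
\end{lemma}

\begin{proof}
By \eqref{eq:second}, $A-B=t_1+t_2+O(\mu^{2n})$, where $|t_1|\ge|t_2|$ and both
terms lie in a fixed finite union of cosets of $e^{\ell'\ZZ}$. Here $B$ depends
only on $n$, while $A=-\kappa f(0)\mu^{n+e_0}$. Since $|t_1|\asymp\mu^n$, there
are $O(1)$ possibilities for $t_1$. Fix one, and put $D=t_1+B$. Then
\[
A=t_2+D+O(\mu^{2n}).
\]
We count the possible values of $e_0$. Let $\nu>0$ be small.

If $|D|\le\nu|A|$, then $t_2/A=1+O(\nu)$. The sequence $e_0\ell$ is
equidistributed modulo $\ell'$, so this allows $O(\nu n)+o(n)$ values of $e_0$.
The range $\nu|D|\le|A|\le|D|/\nu$ contains $O_\nu(1)$ values. If $|A|<\nu|D|$,
then $|t_2|\asymp|D|$. This leaves $O(1)$ choices of $t_2$, each of which
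determines $e_0$. Letting $\nu\to0$, we find $o(n)$ values of $e_0$ in all.
\end{proof}

\section{Local uniqueness and self-replication}\label{s:unique}

For an admissible word $w$, put
\[
\sigma=s_0+\dots+s_8,\qquad \varepsilon(w)=\mu^{2\sigma-n/2}.
\]
Then $9n\le\sigma\le9.01n$, so $\varepsilon(w)\le\mu^{17.5n}$. In this section we
define $r$ by $e^{-r}=2\kappa f(0)\mu^{n-1}$, so that $r=n\ell+O(1)$. By
\eqref{eq:mw}, any geodesic whose Markov value is within $\varepsilon(w)$ of
$m(\overline w)$ is $r$-low and has Markov value at least $3+e^{-r}/3$.

\subsection{Local uniqueness}

\begin{theorem}\label{t:unique}
All but $o(n^8)$ admissible words $w$ have the following property. Let $\theta'$
be a closed geodesic with $|m(\theta')-m(\overline w)|<\varepsilon(w)$. Then,
possibly after reversing time, $\theta'$ has a code $(z_i')$ relative to a simple
closed geodesic of length $\ell$ such that $z_i'=z_i$ for $-17\le i\le16$.
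\end{theorem}

\begin{proof}
Apply Proposition \ref{p:decode} with $j=4$ to two admissible words. If their
Markov values differ by at most $\mu^{4.25n}$, the words can differ only in
$s_4$. Call an interval \emph{short} if its length is $O(e^{-4.5r})$. Then a
short interval contains $m(\overline w)$ for at most $n$ admissible words.

Parametrize $\theta'$ so that $F(\theta'(0))=m(\theta')$. Apply Proposition
\ref{p:wind}, with $K=12$ and a small fixed $\eta$, to the segment
$\theta'([-6r,6r])$.

Suppose that its word lies in $\mathcal W$. The word and the position of time $0$
in it determine $m(\theta')$ up to $O(e^{-6r})$. All such values lie in $O(r^6)$
short intervals. We discard the $O(n^7)$ words $w$ whose values lie in these
intervals.

In the remaining case the segment winds around some $\gamma'$ of length
$\ell'\le\eta r$. The lift realizing $m(\theta')$ has diameter greater than $3$.
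So it crosses a vertical lift of the arc $\delta'$, and it does so at a time
$O(\ell')$ by the proof of Lemma \ref{l:low}(a). Give this crossing the index
$0$. After reversing time if necessary, $m(\theta')=\lambda_0(\theta')$. By Lemma
\ref{l:low}(c),
\begin{equation}\label{eq:small}
|z_i'|\le e^{-r+C\ell'}\qquad(|i|\le20),
\end{equation}
where $C$ does not depend on $\gamma'$ or $\eta$.

We count the possible values for a given $\gamma'$. Replace $z_4'$ and $z'_{-5}$
by $0$, and do the same with any digit of absolute value below $e^{-5r}$. By
\eqref{eq:rec} and \eqref{eq:small}, this changes $\lambda_0$ by at most
$e^{-5r+O(\ell')}$, which is less than $e^{-4.5r}$ for small $\eta$. Each of the
eight digits $z'_{-4},\dots,z_3'$ now has $O(r/\ell')$ possible values. Moreover
$\lambda_0-3\ge e^{-r}/3$, so the larger of $|z_0'|,|z'_{-1}|$ equals
$e^{-r+O(\ell')}$ and has only $O(1)$ possible values. Thus $m(\theta')$ lies in
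one of $O((r/\ell')^7)$ short intervals.

Fix a large number $\Lambda$. Since there are $O(t^2)$ simple closed geodesics of
length at most $t$, the curves with $\ell'>\Lambda$ account for
$O(r^7\Lambda^{-5})$ short intervals. We discard the corresponding
$O(n^8\Lambda^{-5})$ words.

Finitely many curves have $\ell'\le\Lambda$, and for them \eqref{eq:small} gives
$|z_i'|=O_\Lambda(\mu^n)$. By Lemma \ref{l:incomm}, we can exclude those with
$\ell'\notin\QQ\ell$ by discarding $o(n^8)$ more words. For the others,
Proposition \ref{p:decode} with $j=17$ gives the stated property. As $\Lambda$ is
arbitrary, the theorem follows.
\end{proof}

\subsection{Self-replication}

\begin{theorem}\label{t:replicate}
Let $n$ be large and $w$ admissible. Suppose that $\theta'$ has a code $(z_i')$
relative to a simple closed geodesic of length $\ell$, with $z_i'=z_i$ for
$-17\le i\le16$. If $m(\theta')<m(\overline w)+\varepsilon(w)$, then $z_i'=z_i$
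for all $i\ge0$.
\end{theorem}

\begin{proof}
Suppose not, and let $j\ge17$ be the first index with $z_j'\ne z_j$. By Lemma
\ref{l:low}(c), the digits $z_j'$ and $z_{j+1}'$ are $O(\mu^n)$. Since
$z_j\in-\mu^\ZZ$, we also have
$|z_j'-z_j|\ge(1-\mu)\max\{|z_j|,|z_j'|\}$.

There are two multiples $i$ of $9$ with $0\le j-i\le17$. Because $9$ is odd, one
of them satisfies
\[
(-1)^{j-i}(z_j'-z_j)>0.
\]
If $j-i=17$, then $z_j'<z_j=-\mu^n$, so $z_j'\le-\mu^{n-1}$. This gives
$\lambda_j^*(\theta')-3\ge(1+o(1))\kappa f(0)\mu^{n-2}$, which is too large by
\eqref{eq:mw}.

Hence $j-i\le16$, and so $i\ge9$. By \eqref{eq:diff},
\[
x_i'-x_i\ge c\mu^{s_0+\dots+s_{j-i}}\ge c\mu^{2\sigma-n}.
\]
On the other hand, the two codes agree in at least $26$ digits before the
crossing $i$, so $y_i'-y_i=O(\mu^{26n})$. By \eqref{eq:lambda},
\[
\lambda_i(\theta')\ge m(\overline w)+c\mu^{2\sigma-n}
>m(\overline w)+\varepsilon(w),
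\]
a contradiction.
\end{proof}

A closed geodesic has a periodic code. So the last two theorems, together with
the description of $L$ by closed geodesics, give the following.

\begin{corollary}\label{c:isolated}
For all but $o(n^8)$ admissible words $w$,
\[
L\cap\big(m(\overline w)-\varepsilon(w),m(\overline w)+\varepsilon(w)\big)
=\{m(\overline w)\}.
\]
\end{corollary}

\subsection{Cantor sets in $M\setminus L$}

\begin{theorem}\label{t:cantor}
For every $w$ as in Corollary \ref{c:isolated}, the set
$(M\setminus L)\cap(m(\overline w),m(\overline w)+\varepsilon(w))$ contains a
Cantor set of Hausdorff dimension at least $(1+o(1))(\log r)/r$.
\end{theorem}

\begin{proof}
Put $H=\lfloor n/\log n\rfloor$. Consider the geodesics $\theta'$ with codes
$z_i'=-\mu^{s_i'}$, where
\[
s_i'=s_i\quad(i\ge-17),\qquad s_{-18}'=s_0+1,\qquad
n<s_i'\le n+H\quad(i\le-19).
\]
By \eqref{eq:first}, only the values $\lambda_{9k}$ with $k\ge-1$ can reach
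$m(\overline w)$. Apply \eqref{eq:diff} to the past. The number
$\lambda_{9k}(\theta')-m(\overline w)$ is negative for $k=-1$. It is positive and
$\asymp\mu^{2\sigma}$ for $k=0$. It is $O(\mu^{3\sigma})$ for $k\ge1$. Therefore
\[
m(\theta')=\lambda_0(\theta')\in
\big(m(\overline w),m(\overline w)+\varepsilon(w)\big),
\]
and this value is not in $L$ by Corollary \ref{c:isolated}.

These values form a M\"obius image of the attractor of the $H$ maps
$y\mapsto-\mu^sf(y)$, $n<s\le n+H$. The maps have disjoint images and derivatives
of absolute value at least $c\mu^{n+H}$. So the dimension is at least
\[
\frac{\log H}{(n+H)\ell+O(1)}=(1+o(1))\frac{\log r}r.\qedhere
\]
\end{proof}

This already proves Theorem \ref{t:inf}, in view of \eqref{eq:below3}.

\section{Dimension estimates and end of the proof of Theorem
\ref{t:dim}}\label{s:dim}

\subsection{A lower bound for $L$}
Keep the notation $\gamma,n,r,H$ of the previous section.

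\begin{lemma}\label{l:L}
$\dim_H(L\cap(3,3+e^{-r}))\ge(2+o(1))(\log r)/r$.
\end{lemma}

\begin{proof}
Consider codes $z_i=-\mu^{s_i}$ with
$(s_{-2},s_{-1},s_0,s_1)=(n+1,n,n+2,n+2)$ and all other $s_i>n$. By
\eqref{eq:first}, their Markov value is $\lambda_0<3+e^{-r}$. The same holds for
the periodic repetitions of their long central parts. Hence all these values
belong to $L$.

Let $a_j$ be $\mu^{s_j}$ times the absolute value at $x_j=0$ of the derivative of
the map $x_j\mapsto x_0$. It depends only on $s_0,\dots,s_j$, and
$a_j\asymp a_{j-1}\mu^{s_j}$. By bounded distortion, two futures that first
differ at the index $j$ give values of $x_0$ whose distance is comparable to the
larger of their two numbers $a_j$. Define $b_j$ in the same way from $y_0$ and
$s_{-1},\dots,s_{-j-1}$.

For $j\ge2$, put $N_j=n+j(n+5H)$, and choose $s_j$ and $s_{-j-1}$ successively so
that
\[
\mu^{N_j+3H}\le a_j\le\mu^{N_j+2H},\qquad\mu^{N_j+H}\le b_j\le\mu^{N_j}.
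\]
There are at least $H/2$ choices for each exponent, and all of them exceed $n$.
The two ranges are far apart. So two codes that first differ at stage $j$ have
values $\lambda_0$ at distance at least $c\mu^{N_j+3H}$. The mass distribution
principle gives the lower bound $2\log(H/2)/((n+5H)\ell)$.
\end{proof}

\subsection{An upper bound for $M$}
From now on $r$ is any large number. Let $E_r$ be the set of endpoints of the
lifts of $r$-low geodesics that meet a fixed tile.

\begin{lemma}\label{l:box}
$\overline{\dim}_BE_r\le(1+o(1))(\log r)/r$.
\end{lemma}

\begin{proof}
Fix $K$ and apply Proposition \ref{p:wind} with $\eta$ small. By Lemma
\ref{l:low}(a), a winding segment of length $Kr$ meets at most $K+2$ blocks. Up
to bounded distance, it is determined by the curve, the starting time, and the
digits of these blocks, where digits of absolute value below $e^{-(K+2)r}$ are
replaced by $0$. This gives $O_K(r^2\cdot r\cdot r^{K+2})$ words.

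So the segments of length $Kr$ have at most $r^{K+6}$ words in all. Consequently,
for each $j$, the set $E_r$ is covered by $r^{(K+6)j}$ arcs of length
$O(e^{-jKr})$. Thus $\overline{\dim}_BE_r\le(1+6/K)(\log r)/r$ for large $r$.
\end{proof}

Every element of $M\cap(3,3+e^{-r})$ is a difference of two points of
$\Gamma E_r$. Hence
\begin{equation}\label{eq:Mupper}
\dim_H(M\cap(3,3+e^{-r}))\le(2+o(1))(\log r)/r.
\end{equation}

\subsection{An upper bound for $M\setminus L$}
Suppose that $t=3+e^{-r}\notin M$. Let $\Sigma_t$ be the set of cutting sequences
of geodesics with $m\le t$. If all sufficiently long factors of a sequence occur
in $\Sigma_t$, then its Markov value exceeds $t$ by an arbitrarily small amount
at most. Since $M$ is closed, such a sequence lies in $\Sigma_t$. So $\Sigma_t$
is a subshift of finite type.

All simple closed geodesics, with either orientation, lie in a single irreducible
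component $\mathcal H$ of $\Sigma_t$. To see this, consider the cutting sequences
of the lines of a given direction in the square grid. They generate a minimal
subshift, on which $m\le3$ by approximation with rational lines. This subshift
lies in one component. Each of its factors also occurs for all nearby directions.
So the component is a locally constant function on the circle of directions, and
is therefore constant.

For a component $\mathcal A$, let $E(\mathcal A)\subset E_r$ be the set of
endpoints that come from $\mathcal A$. The next proof inserts a third
continuation between two allowed ones, a device taken from \cite{MM}.

\begin{lemma}\label{l:secondary}
Uniformly over the components $\mathcal A\ne\mathcal H$, we have
$\overline{\dim}_BE(\mathcal A)=o((\log r)/r)$.
\end{lemma}

\begin{proof}
Time reversal preserves $\Sigma_t$ and $\mathcal H$. We may therefore assume that
no sequence of $\Sigma_t$ leads from $\mathcal A$ to $\mathcal H$.

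Fix $K$ and an infinite past in $\mathcal A$. We claim that its continuations in
$\mathcal A$ have at most $2r^5$ words during the next $Kr$ units of time. By
Proposition \ref{p:wind}, it is enough to count those that wind. There are
$O(r^2)$ choices of the curve, whose length we now denote by $\ell$. There are
$O(r)$ choices of the lift of $X\setminus\delta$ in which the continuation
starts. After these choices and the choice of one of the two codes, the past
determines all earlier digits.

We show that, given the digits before it, each of the at most $K+2$ remaining
digits $z_i$ has only $O_K(1)$ values. Since $|z_i|\le e^{-r+C_K\ell}$, there are
$O_K(1)$ values with $|z_i|>\mu^2e^{-r}/6$. Suppose that three smaller values
$z^-<z<z^+$ occur. Consider the geodesic with the same past whose code ends in
$z_{i-1},z,0$, or in $z_{i-1},0$ if $z=0$.

Its forward endpoint lies between those of the continuations with digits $z^-$
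and $z^+$. For $k\le i$, both $\lambda_k$ and $\lambda_k^*$ are monotone
functions of this endpoint, so they are at most $t$. At the crossing $i+1$ we
have $x_{i+1}=0$ and $|y_{i+1}|\le|z|/\mu$. By \eqref{eq:lambda}, both values
there are at most $3+6|z|/\mu^2\le t$. By \eqref{eq:perron}, this geodesic
belongs to $\Sigma_t$. It leads from $\mathcal A$ to a simple closed geodesic,
which is a contradiction.

So there are $O_K(r^3)$ winding words, and the claim follows. Since $\mathcal A$
has finite memory, the claim can be iterated. The segments of length $jKr$ in
$\mathcal A$ then have $O_{\mathcal A}(r^{6j})$ words. Hence
$\overline{\dim}_BE(\mathcal A)\le(6/K)(\log r)/r$ whenever $r$ is large in terms
of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}]
Given $\varepsilon$, take the least $n$ with
$2\kappa f(0)\mu^{n-1}\le\varepsilon$, for the curve $\gamma$ of Section
\ref{s:proj}. The corresponding $r$ is $|\log\varepsilon|+O(1)$. Lemma \ref{l:L}
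and \eqref{eq:Mupper} give the asymptotics for $L$ and $M$. Theorem
\ref{t:cantor} gives the lower bound for $M\setminus L$.

For the upper bound, let $t_0\in(M\setminus L)\cap(3,3+\varepsilon)$. By
\eqref{eq:Mupper}, $M$ is nowhere dense in this interval. So there is a rational
number $t\in(t_0,3+\varepsilon)\setminus M$ with $[t_0,t]\cap L=\emptyset$.
Choose $\theta$ with $m(\theta)=F(\theta(0))=t_0$.

The cutting sequence of $\theta$ begins in one component of $\Sigma_t$ and ends
in one. If these were the same, $\theta$ would be a limit of closed geodesics in
$\Sigma_t$. Their Markov values would accumulate in $[t_0,t]$, which is
impossible. So one of the two is a component $\mathcal A\ne\mathcal H$.

Thus $t_0$ is the distance between a point of $\Gamma E(\mathcal A)$ and a point
of $\Gamma E_{|\log\varepsilon|}$. There are only countably many pairs
$(t,\mathcal A)$, and $(\log r)/r$ is decreasing for large $r$. Lemmas
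\ref{l:box} and \ref{l:secondary} now give
\[
\dim_H((M\setminus L)\cap(3,3+\varepsilon))\le
(1+o(1))\frac{\log|\log\varepsilon|}{|\log\varepsilon|}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Co} H. Cohn, \emph{Approach to Markoff's minimal forms through modular
functions}, Ann. of Math. 61 (1955), 1--12.

\bibitem{CF} T. W. Cusick and M. E. Flahive, \emph{The Markoff and Lagrange
spectra}, Math. Surveys Monogr. 30, Amer. Math. Soc., 1989.

\bibitem{EGRS} H. Erazo, R. Guti\'errez-Romo, C. G. Moreira and S. Roma\~na,
\emph{Fractal dimensions of the Markov and Lagrange spectra near $3$},
arXiv:2208.14830.

\bibitem{EJM} H. Erazo, L. Jeffreys and C. G. Moreira, \emph{On the classical
Lagrange and Markov spectra: new results on the local dimension and the geometry
of the difference set}, Acta Arith. 220 (2025), 29--100.

\bibitem{ELMMV} H. Erazo, D. Lima, C. Matheus, C. G. Moreira and S. Vieira,
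\emph{$\inf(M\setminus L)=3$}, arXiv:2411.06933.

\bibitem{Fr} G. A. Freiman, \emph{Non-coincidence of the spectra of Markov and of
Lagrange}, Mat. Zametki 3 (1968), 195--200.

\bibitem{Ha} A. Haas, \emph{Diophantine approximation on hyperbolic Riemann
surfaces}, Acta Math. 156 (1986), 33--82.

\bibitem{KS} D. H. Kim and D. Sim, \emph{The Markoff and Lagrange spectra on the
Hecke group $H_4$}, preprint, 2022.

\bibitem{Lo} M. Lothaire, \emph{Algebraic combinatorics on words}, Cambridge
Univ. Press, 2002.

\bibitem{MM} C. Matheus and C. G. Moreira, \emph{Fractal geometry of the
complement of Lagrange spectrum in Markov spectrum}, Comment. Math. Helv. 95
(2020), 593--633.

\bibitem{Ma} F. Maucourant, \emph{Sur les spectres de Lagrange et de Markoff des
corps imaginaires quadratiques}, Ergodic Theory Dynam. Systems 23 (2003),
193--205.

\bibitem{PP} J. Parkkonen and F. Paulin, \emph{On the closedness of approximation
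spectra}, J. Th\'eor. Nombres Bordeaux 21 (2009).

\bibitem{Sch} A. L. Schmidt, \emph{Minimum of quadratic forms with respect to
Fuchsian groups. I}, J. Reine Angew. Math. 286/287 (1976), 341--368.

\bibitem{Se} C. Series, \emph{The geometry of Markoff numbers}, Math.
Intelligencer 7 (1985), no. 3, 20--29.

\end{thebibliography}
\end{document}
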